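\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\VV{{\mathbb V}}
\def\Sub{{\mathcal S}}
\def\xx{{\mathbf x}}
\DeclareMathOperator{\Res}{Residue}

\begin{document}
\title{Irreducibility of subresultants and of numerators of residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on any normal projective variety, the minors of the residue
pairing of a generic system have irreducible numerators up to an explicit
size, which cannot be increased in general. We also find the correct form of
a conjecture of D'Andrea and Khetan on toric subresultants, and prove
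irreducibility theorems for residues with poles of any order and for global
residues and traces in the torus.
\end{abstract}

\maketitle

\section{introduction}

The toric residue \cite{Cox,CCD} of a generic system of $n+1$ polynomials is
a rational function of their coefficients. Its denominator is the sparse
resultant \cite{CDS1}, and D'Andrea and Khetan \cite{DK} identified its
numerator with a toric subresultant, extending work of Chardin \cite{Cha} and
Jouanolou \cite{Jou} on dense systems. The global residue of $n$ Laurent
polynomials in the torus \cite{Kho,GK} is also rational, with poles along the
facet resultants \cite{CDS1}.

Resultants are irreducible because they define images of vector bundles. The
numerators have no such description, and much less is known about their
factors. Chardin \cite{Cha} asked which multivariate subresultants are
irreducible. D'Andrea and Khetan conjectured that the numerator of the toric
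residue of a monomial is always zero or irreducible
\cite[Conjecture 5.4]{DK}. The best result we know of is due to Bus\'e and
D'Andrea \cite{BD}, and it contains earlier results of Chardin and of
El Kahoui \cite{ElK}. It treats dense systems of degrees
$d_0\ge\dots\ge d_n$, in degrees exceeding $\sum(d_i-1)-d_n+1$. The same paper
gives two families of reducible subresultants in the next lower degree. One of
them, for the degrees $(d,1,\dots,1)$, shows that the toric conjecture needs a
hypothesis.

Our first result, Theorem \ref{main}, holds on every normal projective
variety. For an unmixed system on a variety of codimension $c$ in projective
space, it says that every minor of size less than $c$ of the residue pairing
has an irreducible numerator. This can fail for size $c$. The mixed version
implies that the dense systems singled out in \cite{BD} are the only
exceptions in their degree. Our second result, Theorem \ref{toric}, concerns
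the toric conjecture. If one polytope has at least $n+3$ lattice points and
another has at least $n+2$, then every nonzero numerator is irreducible up to
a monomial in certain specified coefficients. The bounds and the monomial are
both necessary. This decides the conjecture completely for unmixed systems and
for smooth toric varieties. Finally, we prove irreducibility for residues with
poles of arbitrary order, and for global residues and traces with arbitrary
rational numerators.

We owe to \cite{BD} the idea of specializing a subresultant to systems that
vanish at general points, where it becomes a residual resultant in the sense
of \cite{BEM}. In place of the Hilbert function and degree computations of
\cite{BD}, we use the local expansion of the residue at a system with several
common zeros. This works on any variety and allows base loci. In Sections
\ref{sec:toric}--\ref{sec:global} the specialized polynomial can be reducible,
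and a further argument comparing two or three common zeros is needed. We do
not treat positive characteristic, and Chardin's question remains open in
degrees below those of Corollary \ref{chardin}.

We now fix notation. The ground field is $\CC$, so irreducibility is always
absolute. Let $X$ be a normal projective variety of dimension $n\ge1$, with
smooth locus $X^\circ$ and canonical bundle $\omega$ on $X^\circ$. For
$i=0,\dots,n$, let $L_i$ be an ample line bundle and let
$V_i\subset H^0(X,L_i)$ be a subspace without base points. It defines a finite
map $\varphi_i:X\to\PP(V_i^*)$, whose image $X_i$ has codimension
$$c_i:=\dim V_i-n-1.$$
A {\em system} is a point $F=(F_0,\dots,F_n)$ of $\VV:=\prod V_i$. The systems
with a common zero form an irreducible hypersurface, and we write $R$ for its
irreducible equation. For a tuple of points $\xx=(x_1,\dots,x_s)$, let
$V_i(\xx)$ be the space of sections vanishing at these points, and put
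$W(\xx):=\prod V_i(\xx)$.

Near a smooth point we use coordinates and trivializations to regard sections
as functions. We write $\Delta_j$ for the Jacobian determinant of the $F_i$
with $i\ne j$. For general $F$ these $n$ sections meet transversally in a
finite set $Z_j\subset X^\circ$. The residue of
$g\in H^0(X^\circ,\omega\otimes L_0\otimes\dots\otimes L_n)$ is the rational
function on $\VV$ given by
\begin{equation}\label{poisson}
\Res_F(g):=(-1)^j\sum_{p\in Z_j}\frac{g(p)}{F_j(p)\,\Delta_j(p)}.
\end{equation}
It does not depend on $j$, by the residue theorem on the smooth curve cut out
by $n-1$ of the sections. It is homogeneous of degree $-1$ in each $F_i$, and
it vanishes when $g$ is a multiple of some $F_i$. On a toric variety it is, up
to sign, the toric residue \cite[Theorem 0.4]{CCD}; in the nonsimplicial case
one first pulls back to a simplicial refinement.

Section \ref{sec:local} contains the local expansion. It is applied to minors
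of the residue pairing in Section \ref{sec:minors}, and to toric subresultants
in Section \ref{sec:toric}. Section \ref{sec:higher} deals with poles of
higher order, and Section \ref{sec:global} with global residues and traces.

\section{Systems with several common zeros}\label{sec:local}

A common zero of $F$ is {\em simple} if it lies in $X^\circ$ and some
$\Delta_j$ is nonzero there. We call $F\in W(\xx)$ {\em plain} if its only
common zeros are $x_1,\dots,x_s$ and all of them are simple.

Let $x_1,\dots,x_s$ be general points, with $s<\dim V_i$ for every $i$. Let
$\tilde X$ be the blowup at these points and $E$ its exceptional divisor.
Denote by $B_i\subset\tilde X$ the base locus of $V_i(\xx)$, viewed as a space
of sections of $L_i(-E)$. For $I\subset\{0,\dots,n\}$, let $B_I$ be the set of
points that lie in $B_i$ exactly for $i\in I$.

\begin{lemma}\label{count}
The systems in $W(\xx)$ that are not plain lie in the union of the following
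sets:
\begin{enumerate}
\item a proper irreducible closed subset $\Sigma(\xx)$, which contains
$W(\xx,y)$ for general $y$;
\item for each $I\neq\emptyset$, the set of systems with a zero in $B_I$,
which has codimension at least $n+1-|I|-\dim B_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
A system is plain if and only if it has no zero on $\tilde X$. Vanishing at a
given point of $B_I$ imposes $n+1-|I|$ independent linear conditions. For
$I=\emptyset$, the pairs consisting of a system and such a zero form a vector
bundle over a dense open subset of $\tilde X$, of total dimension
$\dim W(\xx)-1$. We take $\Sigma(\xx)$ to be the closure of its image.
\end{proof}

\begin{lemma}\label{base}
If $s>c_i$, then $\dim B_i\le s-1-c_i$. If $s\le c_i$ or $s=1$, then $B_i$
consists of the remaining points in the fibers of $\varphi_i$ through
$x_1,\dots,x_s$. In that case it is finite, and it is empty when $\varphi_i$ is
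birational onto $X_i$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the span of the points $\varphi_i(x_a)$. Away from $E$, the set
$B_i$ is the preimage of $\Pi\cap X_i$. On $E$ it consists of the directions
that $d\varphi_i$, which is injective at each $x_a$, sends into $\Pi$.

By Bertini's theorem, a general linear space of dimension at least $c_i$ is
transversal to the smooth part of $X_i$, and meets $X_i$ properly in a set
that spans it. So for $s>c_i$ the space $\Pi$ is itself general, and the first
claim follows. For $s\le c_i$, add general points until there are $c_i+1$.
Their span meets $X_i$ transversally in finitely many points, any $c_i+1$ of
which are independent, by the general position theorem
\cite[Chapter III, \S1]{ACGH}. Hence $\Pi\cap X_i$ is the reduced set of the
$s$ given points. This is also clear for $s=1$.
\end{proof}

The residue is regular wherever $R\ne0$. Indeed, the equation of any other
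irreducible hypersurface involves some $F_j$. At a general point of that
hypersurface the sections $F_i$, $i\neq j$, are general and $R\neq0$, so
(\ref{poisson}) is regular there.

For the rest of this section, assume that $(\varphi_0,\dots,\varphi_n)$ is
birational onto its image. For $s=1$ the sets $B_i$ are then finite and have
no point in common. By Lemma \ref{count}, a general point of $\{R=0\}$ has
exactly one common zero, and this zero is simple.

\begin{proposition}\label{local}
Let $F^0$ be a system whose common zeros $x_1,\dots,x_s$ are all simple. Near
$F^0$ there are holomorphic maps $p_a$ to $X$, with $p_a(F^0)=x_a$, and
holomorphic functions $r_a$, such that:
\begin{enumerate}
\item $F$ has a common zero near $x_a$ if and only if $r_a(F)=0$, and that
zero is then $p_a(F)$;
\item the differential of $r_a$ at $F^0$ is the nonzero linear form
$$\lambda_{x_a}(G):=\sum_i(-1)^i\Delta_i(x_a)\,G_i(x_a),\qquad G\in\VV;$$
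\item $R$ is a unit times $r_1\cdots r_s$;
\item for every $g$, the function $\Res_F(g)-\sum_a g(p_a)/r_a$ is
holomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $a$ choose $j$ with $\Delta_j(x_a)\ne0$. Let $p_a(F)$ be the zero
near $x_a$ of the sections $F_i$, $i\ne j$, and set
$r_a:=(-1)^j\Delta_j(p_a)F_j(p_a)$. This gives (1). Part (2) follows by
differentiating and using $\sum_i(-1)^i\Delta_i\,dF_i=0$. The form is nonzero
because $V_j$ has no base points.

Since $X$ is compact, $\{R=0\}$ is locally the union of the smooth
hypersurfaces $\{r_a=0\}$. They are distinct, because a general point of
$\{R=0\}$ has only one common zero. As $R$ is reduced, we get (3).

It suffices to check (4) at a general point of each $\{r_a=0\}$. By (2), this
hypersurface projects submersively to $\prod_{i\ne j}V_i$, so (\ref{poisson})
applies near such a point. Its only singular term is $g(p_a)/r_a$.
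\end{proof}

\section{Minors of the Residue Pairing}\label{sec:minors}

Let $N$ and $N'$ be line bundles on $X^\circ$ with
$N\otimes N'=\omega\otimes L_0\otimes\dots\otimes L_n$. Choose linearly
independent sections $e_1,\dots,e_h$ of $N$ and $g_1,\dots,g_h$ of $N'$, where
$h\ge1$, and put
$$\Sub:=R\cdot\det\big(\Res_F(e_\mu g_\nu)\big)_{1\le\mu,\nu\le h},
\qquad b:=\min_{0\le i\le n}(c_i+i).$$
Any numbering of the $V_i$ is allowed. The number $b$ is largest when the
$c_i$ are in decreasing order.

\begin{theorem}\label{main}
Suppose that $\varphi_0$ and $\varphi_1$ are birational onto their images.
Then $\Sub$ is a polynomial. It is nonzero if $h\le b$, and it is irreducible
if $h<b$.
\end{theorem}

\begin{proof}
Near a system as in Proposition \ref{local}, the matrix of residues is the sum
of a holomorphic matrix and the $s$ matrices
$r_a^{-1}\big(e_\mu(p_a)g_\nu(p_a)\big)$, each of rank at most one. Its
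determinant is therefore affine in each $r_a^{-1}$, and of total degree at
most $h$ in them. Thus
\begin{equation}\label{expand}
\Sub=(\text{unit})\cdot\sum_{T\subset\{1,\dots,s\},\ |T|\le h}
C_T\prod_{a\notin T}r_a,
\end{equation}
where the $C_T$ are holomorphic, and for $|T|=h$
$$C_T=\det\big(e_\mu(p_a)\big)_{a\in T}\,\det\big(g_\nu(p_a)\big)_{a\in T}.$$
The case $s=1$ shows that $\Sub$ has no pole along $R=0$, so it is a
polynomial. If the points $x_a$ are general, then $C_T$ is a unit for $|T|=h$,
since the sections are independent.

Next we bound the base loci. Lemma \ref{base} gives
$$\dim B_i\le i-1\ \text{ if } s\le b,\qquad
\dim B_i\le i-2\ \text{ if } s<b,$$
where a negative bound means that $B_i$ is empty. Birationality is needed only
for these negative bounds, which occur for $i=0,1$. If $i$ is the least
element of $I$, then $n+1-|I|\ge i$. So the sets in Lemma \ref{count}(2) have
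codimension at least $1$ when $s\le b$, and at least $2$ when $s<b$.

Fix general points $\xx=(x_1,\dots,x_h)$ and suppose $h\le b$. A general
element of $W(\xx)$ is plain. By (\ref{expand}) with $s=h$, the polynomial
$\Sub$ is nonzero at every plain element. In particular $\Sub\neq0$.

Now suppose $h<b$. The restriction of $\Sub$ to $W(\xx)$ can vanish on no
hypersurface other than $\Sigma(\xx)$, so it has at most one irreducible
factor up to multiplicity. Take a general point $x_{h+1}$ and a plain system
$F^0\in W(\xx,x_{h+1})$, which exists because $h+1\le b$. Near $F^0$, the
functions $r_1,\dots,r_h$ vanish on $W(\xx)$. Only the term $T=\{1,\dots,h\}$
of (\ref{expand}) survives there, and
$$\Sub|_{W(\xx)}=(\text{unit})\cdot r_{h+1}.$$
Each $V_j(\xx)$ contains a section that is nonzero at $x_{h+1}$. By
Proposition \ref{local}(2), the restriction of $r_{h+1}$ to $W(\xx)$ has
nonzero differential at $F^0$. Hence $\Sub|_{W(\xx)}$ has exactly one
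irreducible factor, with multiplicity one.

Finally, $\Sub$ is homogeneous. A factorization into forms of positive degree
would restrict to such a factorization on the linear space $W(\xx)$. So $\Sub$
is irreducible.
\end{proof}

\begin{example}
The bound cannot be relaxed to $h\le b$. Let $X=\PP^n$ with $n\ge2$, and let
each $V_i$ be the space of forms of degree $d\ge3$. Take
$h=b=\binom{n+d}{n}-n-1$, let the $e_\mu$ be monomials of degree $d$, and let
the $g_\nu$ be monomials of degree $nd-n-1\ge d$. The coefficients in
$F_0,\dots,F_n$ of the other $n+1$ monomials of degree $d$ form a square
matrix. If its determinant vanishes and $R\ne0$, then some nonzero combination
of the $F_i$ is a combination of the $e_\mu$, and $\Sub=0$. So this
determinant divides $\Sub$. It is a proper factor, since $\Sub$ is nonzero of
degree $d^n-b\ge2$ in each $F_i$.
\end{example}

We apply the theorem to generic forms on $\PP^n$ of degrees
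$d_0\ge\dots\ge d_n$. Put $\rho=\sum(d_i-1)$, let $\rho-d_n<t\le\rho$, and let
$\mathcal G$ be a set of $h=\binom{\rho-t+n}{n}$ monomials of degree $t$.
Chardin's subresultant $\Delta^t_{\mathcal G}$ is nonzero at $F$ exactly when
$\mathcal G$ spans the degree $t$ part of the quotient by
$\langle F_0,\dots,F_n\rangle$. It has degree $\prod_{j\ne i}d_j-h$ in $F_i$;
see \cite{Cha,BD}.

\begin{corollary}\label{chardin}
If $n\ge2$ and $d_1\ge2$, then $\Delta^t_{\mathcal G}$ is irreducible for all
such $t$ and $\mathcal G$.
\end{corollary}

\begin{proof}
We check that $h<b$. If $d_n=1$, then $h=1$ and $c_0\ge c_1\ge3$, so $b\ge2$.
If $d_n\ge2$, then
$$c_n-h\ \ge\ \binom{d_n+n-1}{n-1}-n-1.$$
The right side is positive unless $n=d_n=2$, when it is zero. Thus $h<b$
except for the degrees $(2,2,2)$ with $t=2$. In that case
$\Delta^t_{\mathcal G}$ is a generic $3\times3$ determinant, which is
irreducible.

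In the other cases, let the $e_\mu$ be all monomials of degree $\rho-t$ and
the $g_\nu$ the elements of $\mathcal G$. Where $R\ne0$, the residue pairing
on the quotient ring is perfect \cite[Chapter 5]{GH}, and the $e_\mu$ are a
basis in their degree. So $\Sub$ and $\Delta^t_{\mathcal G}$ have the same
zeros there. The irreducible polynomial $\Sub$ has smaller degree than $R$,
and it follows that $\Sub$ divides $\Delta^t_{\mathcal G}$. Their degrees
agree.
\end{proof}

The new case is $t=\rho-d_n+1$. The two situations we have excluded, $n=1$ and
$d_1=1$, are those in which \cite{BD} found reducible subresultants in this
degree.

\section{Factors of Toric Subresultants}\label{sec:toric}

Let $X$ be a projective toric variety with character lattice $M$, and let
$V_i=H^0(X,L_i)$. Let $A_i$ be the set of lattice points in the polytope of
$L_i$, translated so that $0\in A_i$, and write
$F_i=\sum_{a\in A_i}u_{ia}t^a$. An element $g$ of critical degree is a Laurent
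polynomial supported in the interior of the sum of the polytopes. Put
$$P_g:=R\cdot\Res_F(g).$$
For a monomial $g$ this is, up to a nonzero constant, the polynomial that
\cite[Conjecture 5.4]{DK} predicts to be zero or irreducible.

Let $\Lambda_i$ be the lattice generated by the differences of points of
$A_i$, and let $\Lambda=\sum\Lambda_i$. Call $a\in A_i$ {\em indispensable} if
deleting it from $A_i$ makes $\Lambda$ smaller. There is no such point if any
$n$ of the $\Lambda_i$ generate $\Lambda$. This is the case for unmixed
systems and for very ample ones, and hence whenever $n\le2$ or $X$ is smooth.

\begin{theorem}\label{toric}
Suppose $|A_0|\ge n+3$ and $|A_1|\ge n+2$. If no exponent of $g$ lies in
$\Lambda$, then $P_g=0$. Otherwise $P_g$ is an irreducible polynomial times a
monomial in the coefficients of the indispensable points. In particular, $P_g$
is irreducible if there are no such points.
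\end{theorem}

\begin{proof}
Write (\ref{poisson}) using the invariant form $dt/t$, and average over the
finite subgroup of the torus on which the characters in $\Lambda$ are trivial.
This shows that $t^m$ has residue zero for $m\notin\Lambda$. For $m\in\Lambda$
its residue is $[M:\Lambda]$ times the residue computed with the lattice
$\Lambda$. So we may assume $\Lambda=M$ and $g\ne0$.

For $n\le2$ all the $L_i$ are very ample, and Theorem \ref{main} with $h=1$
applies. Assume $n\ge3$. The fiber of $\varphi_i$ through a point $x$ of the
torus is $xH_i$, where $H_i$ is the finite subgroup annihilated by
$\Lambda_i$. We have $\bigcap H_i=\{1\}$, so Proposition \ref{local} is
available.

We first show that, for general $x$ and $y$, a general element of $W(x,y)$ is
plain. By Lemma \ref{base}, $B_0=(xH_0\cup yH_0)\setminus\{x,y\}$, the set
$B_1$ is finite, and $\dim B_i\le1$ for all $i$. By Lemma \ref{count}, it is
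enough to see that no point of $B_0$ lies in all the $B_i$. Given
$\zeta\in H_0\setminus\{1\}$, choose $j$ with $\zeta\notin H_j$. The general
point $\varphi_j(y)$ is not on the line through $\varphi_j(x)$ and
$\varphi_j(\zeta x)$, so $\zeta x\notin B_j$. By symmetry,
$\zeta y\notin B_j$.

Let $\mathcal D$ be the closure of the union of the spaces $W(x,y)$ for
general $x,y$. It is irreducible. By (\ref{expand}) with $h=1$ and $s=2$, the
polynomial $P_g$ vanishes at a general point of $\mathcal D$ and has nonzero
differential there. Thus $P_g=P'Q$, where $P'$ is irreducible and $Q$ does not
vanish on $\mathcal D$. It remains to prove that $Q$ is a monomial of the
stated kind.

On $W(x)$, the polynomial $Q$ is nonzero at every plain system and does not
vanish on $\Sigma(x)$. By Lemmas \ref{count} and \ref{base}, the restriction
$Q|_{W(x)}$ is a constant times a product of linear forms
\begin{equation}\label{linear}
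F_i(\zeta x),\qquad 1\ne\zeta\in\bigcap_{j\ne i}H_j.
\end{equation}
There are finitely many possible lists of pairs $(i,\zeta)$, so a single list
serves for general $x$. Restrict the factorizations for $x$ and for $y$ to
$W(x,y)$, where $Q\ne0$. Each factor $F_i(\zeta x)$ is then proportional on
$V_i(x,y)$ to some factor $F_i(\zeta'y)$. It follows that the two lines
$$\ell_x=\langle\varphi_i(x),\varphi_i(\zeta x)\rangle,\qquad
\ell'_y=\langle\varphi_i(y),\varphi_i(\zeta'y)\rangle$$
meet. For a suitable fixed $\zeta'$ this holds for a dense set of pairs
$(x,y)$, and hence for all pairs.

The lines meeting three pairwise skew lines sweep out at most a surface, while
the $\ell'_y$ sweep out a set of dimension at least $n\ge3$. So two general
lines $\ell_x$ are not skew, and any two of them meet. They do not all lie in
a plane, so they pass through one point. The torus permutes these lines and
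therefore fixes that point. It is thus the coordinate point of some
$a\in A_i$.

Taking $x=1$, we see that $\zeta^m$ is constant for $m\in A_i\setminus\{a\}$.
Since $\zeta\ne1$ lies in $H_j$ for all $j\ne i$, the point $a$ is
indispensable. Moreover, the form (\ref{linear}) is a multiple of $u_{ia}$ on
$W(x)$.

We have shown that $Q|_{W(x)}=\gamma(x)\,u^e$ for a fixed monomial $u^e$ in
the coefficients of indispensable points. Restricting to $W(x,y)$ gives
$\gamma(x)=\gamma(y)$, so $\gamma$ is constant. Then $Q-\gamma u^e$ vanishes
on $\{R=0\}$. Its degree is less than that of $R$, so it is zero.
\end{proof}

The remaining unmixed systems can be described directly. If $|A_i|=n+1$ for
all $i$, then $R$ is multilinear and $P_g$ is constant.

\begin{proposition}\label{circuit}
Suppose that all the $A_i$ equal one set $A$ of $n+2$ points, and let $D$ be
its normalized volume with respect to $\Lambda$. If $g$ is a monomial with
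exponent in $\Lambda$, then $P_g$ is a nonzero constant times a product of
$D-1$ maximal minors of $(u_{ia})$. So it is irreducible if and only if $D=2$.
\end{proposition}

\begin{proof}
Again we may assume $\Lambda=M$. By Proposition \ref{local}, $P_g\ne0$. It has
degree $D-1$ in each $F_i$. By the transformation law
\cite[Theorem 0.1]{CCD}, it is invariant under $SL_{n+1}$ acting on
$(F_0,\dots,F_n)$. Hence it is a form of degree $D-1$ in the $n+2$ maximal
minors, which are algebraically independent.

The substitution $u_{ia}\mapsto t^au_{ia}$ multiplies $P_g$ by a character.
So two distinct monomials in this form would give a nonzero integral affine
relation on $A$ whose positive coefficients add up to less than $D$. But every
such relation is a multiple of the primitive one, for which this sum is $D$.
\end{proof}

\begin{example}\label{triangle}
Let $A=\{(0,0),(1,0),(0,1),(-1,-1)\}$. Here $\Lambda=\ZZ^2$ and $D=3$. Each of
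the ten toric subresultants is a product of two $3\times3$ determinants. So the
conjecture can fail for a very ample unmixed system.
\end{example}

\begin{example}
The monomial in Theorem \ref{toric} does occur. Let $M$ consist of the vectors
in $\ZZ^6$ with sum zero whose coordinates all have the same parity. Let
$\Gamma$ be the simplex with vertices $2\epsilon_j-2\epsilon_0$, where
$\epsilon_0,\dots,\epsilon_5$ is the standard basis, and take the polytopes
$3\Gamma,2\Gamma,\dots,2\Gamma$. In homogeneous coordinates, $F_1,\dots,F_5$
are generic quadratic forms in $x_0^2,\dots,x_5^2$, and $F_0$ is a generic
cubic form in these squares plus $u\,x_0\cdots x_5$.

Here $\Lambda=M$, so $P_g\ne0$ for $g=x_0^{20}$. This monomial corresponds to
a lattice point with odd coordinates, while for $u=0$ all exponents of the
system are even. The averaging argument above shows that the residue vanishes
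for $u=0$. Thus $u$ is a proper factor of $P_g$.
\end{example}

\begin{corollary}
On a smooth projective toric variety, the toric subresultant of every monomial
of critical degree is irreducible for all ample degrees, with one exception:
$X=\PP^n$ and the degrees are $(d,1,\dots,1)$, in some order, with $d\ne2$.
\end{corollary}

\begin{proof}
Order the $A_i$ by decreasing size, and suppose that Theorem \ref{toric} does
not apply. If $|A_1|=n+1$, we have the degrees $(d,1,\dots,1)$ on $\PP^n$. Let
$\xi$ be the vector of signed maximal minors of the linear forms. Formula
(\ref{poisson}) gives $P_g=g(\xi)$ up to a constant, with $\deg g=d-1$;
compare \cite{BD}.

Otherwise $|A_0|=|A_1|=n+2$. The only smooth polytopes with $n+2$ lattice
points are the segment of length two and the unit square. The system is then
unmixed, and Proposition \ref{circuit} applies with $D=2$.
\end{proof}

\section{Poles of higher order}\label{sec:higher}

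We return to an arbitrary $X$. Fix positive integers $k_0,\dots,k_n$ and a
nonzero section $g$ of $\omega\otimes\bigotimes L_i^{k_i}$ on $X^\circ$. We
consider the residue of $g$ with respect to
$F^k:=(F_0^{k_0},\dots,F_n^{k_n})$, which is defined wherever $R\ne0$. In the
toric case these functions include the derivatives of the usual residues, and
they are basic examples of rational hypergeometric functions \cite{CDS2}. Put
$\kappa:=1+\sum(k_i-1)$.

\begin{theorem}\label{higher}
Suppose that every $\varphi_i$ is birational onto its image and every
$c_i\ge2$. Then $P:=R^\kappa\cdot\Res_{F^k}(g)$ is an irreducible polynomial.
\end{theorem}

Example \ref{triangle} shows that the hypothesis cannot be weakened to
$c_i\ge1$.

\begin{proof}
By continuity of local residues \cite[Chapter 5]{GH}, formula (\ref{poisson})
holds for $F^k$ with each term replaced by a Grothendieck residue. To compute
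the term at $p_a$, say for $j=0$, use the coordinates $z_i=F_i$,
$1\le i\le n$. The term is the coefficient of $\prod z_i^{k_i-1}$ in
$g/(\Delta_0F_0^{k_0})$. We have
$\partial F_0/\partial z_i=\pm\Delta_i/\Delta_0$ and
$F_0(p_a)=r_a/\Delta_0$. So the term is a polynomial of degree $\kappa$ in
$1/r_a$ with holomorphic coefficients, and its leading coefficient is a nonzero
constant times
$$\theta(p_a),\qquad\text{where }\theta:=g\prod_{i=0}^n\Delta_i^{k_i-1}.$$
The proof of Proposition \ref{local}(4) applies to these terms without change.
It follows that $P$ is a polynomial. For general $x$, it is nonzero at each
plain element of $W(x)$ at which all the $\Delta_i(x)$ are nonzero.

Let $x,y$ be general. By Lemma \ref{base}, all the $B_i$ are empty for
$s\le2$. In particular, the differential at $x$ maps each $V_j(x,y)$ onto the
cotangent space, and so does the differential at $y$. Hence the $2n+2$
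determinants $\Delta_i(x),\Delta_i(y)$ are irreducible polynomials on
$W(x,y)$.

We claim that no two of them are proportional. For different indices they
involve different sections. Suppose $\Delta_i(x)$ and $\Delta_i(y)$ are
proportional, and let $j\ne i$. Then any section in $V_j(x,y)$ with zero
differential at $x$ has zero differential at $y$. So the projection of $X_j$
from its tangent space at $\varphi_j(x)$ has zero differential at a general
point, and is constant. This forces $c_j\le1$, a contradiction.

Let $K$ be the function field of $W(x,y)$. The lowest form in the Taylor
expansion of $P$ at the generic point of $W(x,y)$ is a nonzero $K$-multiple of
$$\theta(x)\,\lambda_y^\kappa+\theta(y)\,\lambda_x^\kappa,$$
where $\lambda_x,\lambda_y$ are independent linear forms over $K$. Since
$K\supset\CC$, this binary form is irreducible over $K$ unless
$\theta(x)/\theta(y)$ is a $p$-th power for some prime $p$ dividing $\kappa$
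\cite[Chapter VI, \S9]{Lan}. By the claim, such a prime would divide every
$k_i-1$. This contradicts the definition of $\kappa$.

Now let $P=Q'Q$. Lowest Taylor forms multiply, so one factor, say $Q$, does
not vanish on $W(x,y)$ for general $x,y$. Then $Q$ does not vanish on
$\Sigma(x)$, and Lemma \ref{count} shows that $Q|_{W(x)}$ is a constant times a
monomial in the $\Delta_i(x)$. The same holds for $y$. Comparing the two on
$W(x,y)$, the claim shows that both monomials are trivial. As $Q$ is
homogeneous, it is constant. Finally, $P$ is not constant, because it vanishes
on $W(x,y)$.
\end{proof}

\section{Global residues and traces}\label{sec:global}

In this section $n\ge2$, and a system has only $n$ sections $F_1,\dots,F_n$.
We adapt the notation $\VV$ and $W(\xx)$ accordingly, and write $J$ for the
Jacobian. We assume that each $V_i$ {\em separates $3$-jets}: it maps onto
$\bigoplus_a L_i/\mathfrak m_{x_a}^{\mu_a}L_i$ for all distinct points $x_a$
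and positive integers $\mu_a$ with $\sum\mu_a\le4$. By multiplying sections,
one sees that this holds for the complete linear system of a tensor product of
three very ample bundles.

Let $g$ be a rational section of $\omega\otimes L_1\otimes\dots\otimes L_n$,
or else a rational function on $X$. Its global residue, or respectively its
trace, is the rational function
$$\Phi(F):=\sum_{F(p)=0}\frac{g(p)}{J(p)},\qquad\text{or}\qquad
\Phi(F):=\sum_{F(p)=0}g(p).$$
Let $\sum k_\nu Y_\nu$ be the divisor of poles of $g$. Let $R_\nu$ be the
irreducible equation of the systems that have a common zero on the prime
divisor $Y_\nu$.

\begin{theorem}\label{global}
If $g$ has at least one pole, then $P:=\Phi\cdot\prod_\nu R_\nu^{k_\nu}$ is an
irreducible polynomial, not divisible by any $R_\nu$.
\end{theorem}

\begin{proof}
Outside a subset of codimension two in $\VV$, the common zeros are finitely
many and lie in $X^\circ$. This is because $X$ is normal and the incidence
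variety is irreducible and generically finite over $\VV$. Near such a system,
the total contribution to $\Phi$ of the zeros away from $Y:=\bigcup Y_\nu$ is
holomorphic. For residues this is \cite[Chapter 5]{GH}, and for traces it
follows from local boundedness. Thus $\Phi$ has poles only along the $R_\nu$.

Let $Y^\circ\subset Y$ be the dense open set where $X$ and $Y$ are smooth and
$g$ is a unit times a power of a local equation $w$ of $Y$. Suppose that $F^0$
has at most three common zeros $x_a$ on $Y$, all in $Y^\circ$ and with
$J(x_a)\ne0$. They extend to holomorphic families of zeros $p_a(F)\in X$. Put
$r_a:=w(p_a)$. The differential of $r_a$ is a nonzero linear function of the
values of a system at $x_a$, so the $r_a$ are part of a coordinate system at
$F^0$. Locally, $R_\nu$ is a unit times the product of the $r_a$ with
$x_a\in Y_\nu$. By the previous paragraph and Hartogs' theorem,
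\begin{equation}\label{polar}
\Phi=\sum_a\frac{U_a}{r_a^{m_a}}+(\text{holomorphic}),
\end{equation}
where the $U_a$ are units and $m_a$ is the order of the pole of $g$ at $x_a$.

Separation of $3$-jets shows that, for up to three given points of $Y^\circ$,
a general system vanishing at them has no other zero on $Y$ and has $J\ne0$ at
each of them. So (\ref{polar}) applies. With one point, it shows that $P$ is a
polynomial not divisible by any $R_\nu$. With two points, it shows that $P$
vanishes on the closure $\mathcal D$ of the union of the spaces $W(x,y)$, for
$x\ne y$ in $Y_1$. The set $\mathcal D$ is irreducible, so $P=P'Q$ with $P'$
irreducible and vanishing on $\mathcal D$. We will show that $Q$ is constant.

Take general points $x,y\in Y_1$ and $z\in Y_\nu$, where $\nu=1$ is allowed,
and a general $F^0\in W(x,y,z)$. Write $k=k_1$ and $l=k_\nu$. Give
$r_1,r_2,r_3$ the weights $l,l,k$, and give positive weights to the other
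coordinates. By (\ref{polar}), the part of lowest weight of $P$ at $F^0$ is
$$(\alpha r_1^k+\beta r_2^k)\,r_3^l+\gamma\,r_1^kr_2^k,\qquad
\alpha\beta\gamma\ne0.$$
As a polynomial in $r_3$ it has coprime coefficients, and its reciprocal is
Eisenstein at any linear factor of $\alpha r_1^k+\beta r_2^k$. So it is
irreducible, and $P$ is irreducible in the ring of power series at $F^0$.
Since $P'(F^0)=0$, we get $Q(F^0)\ne0$. In particular, $Q$ does not vanish on
$W(x,z)$.

Now restrict to $W(x)$. Let $\Sigma_\nu$ be the closure of the union of the
spaces $W(x,z)$ for $z\in Y_\nu\setminus\{x\}$. It is a proper irreducible
subset, and we have just seen that $Q$ does not vanish on it. By
(\ref{polar}), $P$ has no zeros outside the $\Sigma_\nu$ and the irreducible
hypersurface $J(x)=0$. Hence $Q|_{W(x)}$ is a nonzero constant times a power
of $J(x)$, and the same holds for $y$. On $W(x,y)$, the polynomials $J(x)$ and
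$J(y)$ are determinants in independent sets of variables. So the power is
zero, and the homogeneous polynomial $Q$ is constant.
\end{proof}

We finish with the case of the torus. Let $f_1,\dots,f_n$ be generic Laurent
polynomials supported on all lattice points of their Newton polytopes. Let
$J^T=\det(t_k\,\partial f_j/\partial t_k)$, and let $Z$ be their set of zeros
in $(\CC^*)^n$.

\begin{corollary}
Let $n\ge2$, and suppose that each Newton polytope is a sum of three very
ample lattice polytopes, all with the same normal fan. Let $q$ be a Laurent
polynomial.
\begin{enumerate}
\item If $q$ is not supported in the interior of the sum of the Newton
polytopes, then the reduced numerator of $\sum_{p\in Z}q(p)/J^T(p)$ is
irreducible.
\item If $q$ is not constant, then the reduced numerator of
$\sum_{p\in Z}q(p)$ is irreducible.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{global} on the toric variety of the fan. The section
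defined by $q\,dt/t$ has a pole along a boundary divisor exactly when some
exponent of $q$ lies on or beyond the hyperplane of the corresponding facet of
the sum. A nonconstant function on a normal projective variety always has a
pole.
\end{proof}

When $q$ is supported in the interior, the global residue is zero by
Khovanskii's theorem \cite{Kho}. The corollary applies in particular to dense
systems of degrees at least three. For these, every nonzero global residue,
and every power sum of the roots with nonzero exponent, has an irreducible
numerator.

\end{document}
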